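\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\nes}{ne}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\ee}{\mathsf e}

\begin{document}

\title{\bf The asymptotics of maximal crossings and nestings\\ of set partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the limiting joint law of the sizes of the largest crossing and the
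largest nesting in a random partition of an $n$-set, both when the number of
blocks is prescribed and when it is free. The two sizes are asymptotically
independent. Their law is (1) the GOE Tracy--Widom law if the mean block size
tends to $1$, (2) a member of a one-parameter family if it tends to a larger
constant, and (3) the Gumbel law if it diverges, at most as a power of the number
of blocks. A uniformly random partition belongs to the third case. For it we also
prove convergence of moments; the variance is asymptotic to
$\pi^2n^{1/3}/(6\log n)$. The proof adapts the point selection picture and the
two-parameter de-Poissonization by which Baik and Rains analyzed involutions.
Their Toeplitz determinant acquires a time parameter, and its rate of decay is
governed by the zeros of Lommel polynomials.
\end{abstract}

\section{Introduction}

\subsection*{Crossings and nestings}

A partition $\pi$ of $[n]=\{1,\dots,n\}$ is drawn by placing $1,\dots,n$ on a line
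and joining consecutive elements of each block by an arc. Arcs
$(i_1,j_1),\dots,(i_k,j_k)$ form a \emph{$k$-crossing} if
$i_1<\dots<i_k<j_1<\dots<j_k$, and a \emph{$k$-nesting} if
$i_1<\dots<i_k<j_k<\dots<j_1$. Let $\cro(\pi)$ and $\nes(\pi)$ be the largest $k$
for which these occur. For example, the partition with blocks
$\{1,4,7\},\{2,5\},\{3,6\}$ has $\cro=3$ and $\nes=1$. These statistics are the
analogues, for partitions, of the lengths of the longest monotone subsequences of
a permutation.

In 2005, Chen, Deng, Du, Stanley and Yan \cite{CDDSY} proved that the joint
distribution of $\cro$ and $\nes$ is symmetric (see also \cite{Kr}). For a
uniformly random complete matching of $[2a]$, they deduced from the work of Baik
and Rains \cite{BR} on involutions that
\begin{equation}\label{match}
 \lim_{a\to\infty}\Pr\biggl(\frac{\cro-\sqrt{2a}}{(2a)^{1/6}/2}\le x\biggr)=F_1(x),
\end{equation}
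where $F_1$ is the GOE Tracy--Widom distribution function. Baik and Jenkins
\cite{BJ} later proved that $\cro$ and $\nes$ of a random matching are
asymptotically independent.

Much less is known for general partitions. Those with $\cro\le1$ are counted by the
Catalan numbers. Those with $\cro\le2$ were counted by Bousquet-M\'elou and Xin
\cite{BMX}, who conjectured that the generating function is not D-finite for any
larger bound. The number of $2$-crossings of a random partition is asymptotically
normal \cite{CDKR}, and so is the number of occurrences of any fixed pattern of
arcs \cite{Fe}. To our knowledge, neither the limit law of $\cro$ nor the order of
its fluctuations has been determined.

We solve this problem, and the answer is not a Tracy--Widom law. Define $r_n$ by
$r_ne^{r_n}=n$, so that $r_n\sim\log n$, and set
\begin{equation}\label{anbn}
 \beta_n=\frac{n^{1/6}}{\sqrt{r_n}},\qquad
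 \alpha_n=2\sqrt{\frac n{r_n}}
 +\beta_n\Bigl(\frac{r_n}4+\frac23\log r_n-\log(6\pi)\Bigr).
\end{equation}
For a uniformly random partition of $[n]$ we prove (Theorem \ref{thm3}) that
\begin{equation}\label{main}
 \lim_{n\to\infty}\Pr\bigl(\cro\le\alpha_n+x\beta_n,\ \nes\le\alpha_n+y\beta_n\bigr)
 =\exp(-e^{-x}-e^{-y}),
\end{equation}
together with convergence of moments.

\subsection*{The number of blocks}

Baik and Rains reach the uniform involution by first fixing the number of fixed
points, and they find that the limit law depends on that number. For partitions
the same role is played by the number of blocks $m$. For $m<n$, define $r>0$, $t$
and $q$ by
\begin{equation}\label{par}
 \frac nm=\frac r{1-e^{-r}},\qquad t=\sqrt{m\tanh(r/4)},\qquad q=e^{-r/2}.
\end{equation}
When $r$ converges, we show (Theorem \ref{thm1}) that $(\cro-2t)/t^{1/3}$ converges
in law to $\sup_v(\A(v)-qv^2)$, where $\A$ is the Airy$_2$ process. The case $q=1$
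agrees with \eqref{match}. When $r\to\infty$, the limit is the Gumbel law (Theorem
\ref{thm2}).

The transition can be seen in a point selection picture. Each arc becomes a point
of a Poisson process in the quadrant. The arcs that pass over a given position
become the points in a rectangle with one corner at the origin. Nestings become
increasing chains, and crossings become decreasing chains. As the position moves
from $1$ to $n$, the opposite corner of the rectangle stays close to the curve
\begin{equation}\label{curve}
 xy+b(x+y)=m,\qquad b=\sqrt{m/(e^r-1)}.
\end{equation}
As $r\to0$ this curve becomes a line, and we recover the point-to-line problem in
a triangle studied in \cite{BR}. As $r\to\infty$ it approaches a hyperbola, along
which all rectangles have the same area. Many nearly independent rectangles then
compete for the maximum, and an extreme value law results. For the uniform
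partition, the competing rectangles correspond to the middle third of $[n]$.

The proofs follow the scheme of \cite{BR}, which builds on Johansson's
de-Poissonization lemma \cite{J1}. We fix $m$, bound the distribution from both
sides by a Poisson model in which two parameters are slightly shifted, analyze
that model through one family of orthogonal polynomials, and finally sum over $m$.
Two steps need new arguments. First, the Poisson model is not a generating
function of the partition probabilities, so the two-sided bound comes from a
coupling. Second, we do not have a Toeplitz determinant for the region under
\eqref{curve}. We approximate the curve by arcs of hyperbolas. On each arc, the
Markov dynamics of Borodin and Olshanski \cite{BO} gives a deformation of the
Toeplitz determinant in \cite{BR}. We compute its rate of decay from the zeros of
Lommel polynomials, and this takes the place of the Riemann--Hilbert analysis.

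Section \ref{s2} introduces the limiting distributions, and Section \ref{s3} states
the results. The Poisson model and its determinant are described in Section
\ref{s4}, and the two main estimates are stated in Section \ref{s5}. Section
\ref{s6} contains the de-Poissonization lemma. Partitions with a given number of
blocks are treated in Section \ref{s7}, and uniform partitions in Section \ref{s8}.
The estimates of Section \ref{s5} are proved in Section \ref{s9}.

\medskip
\noindent{\bf Notational remarks.} The word partition always means a set partition;
$\lambda,\mu$ are Young diagrams, $\lambda'$ is the transpose, and $d_\lambda$ is
the number of standard tableaux. The last two formulas of \eqref{par} define $t$
and $q$ for all real $m,r>0$. The value of $C$ may change from line to line.

\section{Limiting distribution functions}\label{s2}

Let $\A$ be the stationary Airy$_2$ process of Pr\"ahofer and Spohn \cite{PS}.

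\begin{defn}
For $0<q\le1$, set
$F(x;q):=\Pr\bigl(\sup_{v\in\mathbb R}(\A(v)-qv^2)\le x\bigr)$.
\end{defn}

Johansson \cite{J2} proved that $F(x;1)=F_1(2^{2/3}x)$. Fredholm determinant
formulas for the probability that $\A$ stays below a curve are given in
\cite{CQR}. The estimates of Section \ref{s7} show in particular that the supremum
is finite. The centering in the Gumbel regime uses the following functions.

\begin{defn}\label{def2}
For $z>0$ and $c>0$, set
\begin{align}
 \T(z)&:=\int_{\mathbb R}e^{-z(\cosh u-1)}\,du=2e^zK_0(z),\\
 \Lambda(c)&:=\frac{t^{1/3}}{4\pi\sqrt c}\,e^{-\frac43c^{3/2}}\,
 \T\bigl(4qt^{2/3}\sqrt c\bigr).
\end{align}
The function $\Lambda$ decreases from $\infty$ to $0$. Let $c_*$ be the solution of
$\Lambda(c_*)=1$.
\end{defn}

\begin{lem}\label{lemT}
\begin{enumerate}
\item[(i)] $\T(z)/\kappa\le\T(\kappa z)\le\T(z)$ for $\kappa\ge1$.
\item[(ii)] $\T(z)\le\sqrt{2\pi/z}$, with asymptotic equality as $z\to\infty$.
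As $z\to0$, $\T(z)\sim2\log(1/z)$.
\item[(iii)] The set where $z(\cosh u-1)\ge A$ contributes at most $e^{-A}\T(z)$ to
the integral.
\end{enumerate}
\end{lem}

\begin{proof}
The function $V(u)=z(\cosh u-1)$ is convex and $V(0)=0$. Hence
$\kappa V(u)\le V(\kappa u)$, which gives (i). Part (ii) follows from
$V(u)\ge zu^2/2$ and the standard asymptotics of $K_0$. For (iii), let $V(u_0)=A$
with $u_0>0$. Then $V(u)\le Au/u_0$ on $[0,u_0]$, and the reverse inequality holds
on $[u_0,\infty)$. So the ratio of the outer integral to the inner one is at most
$e^{-A}/(1-e^{-A})$.
\end{proof}

\section{Statement of results}\label{s3}

\subsection{Partitions with a given number of blocks}

Here $\pi$ is uniform among the partitions of $[n]$ into $m=m(n)$ blocks, and
$r,t,q$ are given by \eqref{par}.

\begin{thm}\label{thm1}
Suppose that $n-m\to\infty$ and that $n/m$ converges, so that
$q\to q_\infty\in(0,1]$. Then
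\[
 \Bigl(\frac{\cro-2t}{t^{1/3}},\ \frac{\nes-2t}{t^{1/3}}\Bigr)
\]
converges in law to a pair of independent random variables, each with distribution
function $F(\,\cdot\,;q_\infty)$.
\end{thm}

\begin{thm}\label{thm2}
Suppose that $n/m\to\infty$ and $\log n=O(\log m)$. Set
$\alpha=2t+c_*t^{1/3}$ and $\beta=t^{1/3}/(2\sqrt{c_*})$. Then for all real $x,y$,
\[
 \lim_{n\to\infty}\Pr\bigl(\cro\le\alpha+x\beta,\ \nes\le\alpha+y\beta\bigr)
 =\exp(-e^{-x}-e^{-y}).
\]
\end{thm}

\begin{rem}
The two cases of Lemma \ref{lemT} (ii) meet near $n/m=\frac23\log m$. Below this
threshold, only a short part of the curve \eqref{curve} near its midpoint
contributes. Above it, a long and nearly hyperbolic part contributes. The Bessel
function $K_0$ describes the crossover.
\end{rem}

\subsection{General partitions}

\begin{thm}\label{thm3}
Let $\pi$ be uniform among all partitions of $[n]$. Then \eqref{main} holds, and all
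joint moments of $(\cro-\alpha_n)/\beta_n$ and $(\nes-\alpha_n)/\beta_n$ converge to
those of two independent Gumbel variables. In particular,
\[
 \E(\cro)=\alpha_n+(\gamma_{\rm E}+o(1))\beta_n,\qquad
 \Var(\cro)\sim\frac{\pi^2}6\,\frac{n^{1/3}}{\log n},
\]
where $\gamma_{\rm E}$ is Euler's constant.
\end{thm}

\subsection{The Airy process}

The same estimates give the law of the maximum of $\A$ over a long interval. The
first-order growth of this maximum is given in \cite{BB}.

\begin{thm}\label{thm4}
As $c\to\infty$ and $L\to\infty$, at any relative rate,
\[
 -\log\Pr\Bigl(\max_{0\le v\le L}\A(v)\le c\Bigr)
 \sim\frac L{4\pi\sqrt c}\,e^{-\frac43c^{3/2}}.
\]
\end{thm}

\section{The Poisson model and its determinant}\label{s4}

Let $\Xi$ be a Poisson process of intensity one in the positive quadrant. We write
a point as $p=(x,y)=(\varrho e^u,\varrho e^{-u})$ and call $\varrho$ its
\emph{radius}. The \emph{length} of an arc of a hyperbola $\varrho=\text{const}$
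is measured in $u$. Let $\lambda(p)$ be the Robinson--Schensted shape of the points
of $\Xi$ in $(0,x]\times(0,y]$. Then $\lambda_1(p)$ and $\lambda_1'(p)$ are the
sizes of the longest increasing and decreasing chains there. Both are increasing
functions of the rectangle and of $\Xi$. We will use Harris's inequality
\cite{LP}: square-integrable increasing functions of $\Xi$ have nonnegative
covariance.

\begin{defn}
For $m,r>0$, let $D(m,r)$ be the part of the quadrant on or below the curve
\eqref{curve}. Let $Y_{l,k}$ be the set of diagrams with $\lambda_1\le l$ and
$\lambda_1'\le k$. Set
\[
 Q_{l,k}(m,r):=\Pr\bigl(\lambda(p)\in Y_{l,k}\text{ for all }p\in D(m,r)\bigr).
\]
\end{defn}

It is enough to impose the condition on the curved boundary $\partial D$, which has
the parametrization
\begin{equation}\label{xy}
 x(s)=b(e^s-1),\qquad y(s)=b(e^{r-s}-1),\qquad 0\le s\le r.
\end{equation}
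Its midpoint is $(t,t)$. Also $q=b/(t+b)$ and $D\subset[0,m/b]^2$.

The two ends of the curve are controlled by a crude bound. Set $x_0=bt^2/(5m)$.
The parts of $D$ where $x\le x_0$ and where $y\le x_0$ lie in two rectangles of
area $t^2/5$, which we call the \emph{end rectangles}.

\begin{lem}\label{crude}
Consider a uniform permutation of at most $t^2/4$ letters, or the points of $\Xi$
in a rectangle of area at most $t^2/4$. The probability that there is a monotone
chain of size at least $3t/2$ is $O(e^{-t/4})$.
\end{lem}

\begin{proof}
For $j=\lceil3t/2\rceil$, the expected number of monotone chains of size $j$ is at
most $2(t^2/4)^j/j!^2\le2(e^2/9)^j$.
\end{proof}

We use two known theorems. Let
$P_t(\lambda)=e^{-t^2}(t^{|\lambda|}d_\lambda/|\lambda|!)^2$ be the Poissonized
Plancherel measure. Regard the numbers $\lambda_i-i$ as particles on $\mathbb Z$,
and let $\eta_x\in\{0,1\}$ be the occupation number of the site $x$.

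\begin{thm}[\cite{BO}; see also \cite{BOO,PS}]\label{thmBO}
Along a piecewise smooth down/right curve, $\lambda(p)$ is a Markov process with
marginals $P_\varrho$, and its law is invariant under transposition. On the
hyperbola $\varrho=t$, with $u$ as time, it is a stationary jump process. If $\mu$
is obtained from $\lambda$ by adding a box, the rates are
\begin{equation}\label{rates}
 w(\lambda,\mu)=\frac{t^2d_\mu}{|\mu|\,d_\lambda},\qquad
 w(\mu,\lambda)=\frac{|\mu|\,d_\lambda}{d_\mu}.
\end{equation}
For points $p,p'$ of a down/right curve, we have
$\E\eta_x(p)=\sum_{i\ge1}J_{x+i}(2\varrho)^2$ and
\begin{equation}\label{cov}
 \Cov(\eta_x(p),\eta_y(p'))=\sum_{i\ge1,\ j\le0}e^{-(i-j)|u-u'|}
 J_{x+i}(2\varrho)J_{x+j}(2\varrho)J_{y+i}(2\varrho')J_{y+j}(2\varrho').
\end{equation}
\end{thm}

The last two formulas are the first two correlation functions of the extended
discrete Bessel kernel.

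\begin{thm}[\cite{DV}]\label{thmDV}
As $t\to\infty$, the field
$t^{-1/3}\bigl(\lambda_1(\tau t+vt^{2/3},\tau t-vt^{2/3})-2\tau t\bigr)$
converges in law, uniformly on compact subsets of $\{v\in\mathbb R,\ \tau>0\}$, to
a continuous field. At $\tau=1$ the limit has the law of $\A(v)-v^2$.
\end{thm}

We now derive the determinant. On $\ell^2(\{-k,\dots,l-1\})$, let $S$ be the
truncated shift $S\delta_x=\delta_{x+1}$, and let
\[
 H=\operatorname{diag}(x)-t(S+S^*).
\]
Denote the $k$ lowest eigenvalues of $H$ by $\xi_k<\dots<\xi_1$, and set
\begin{equation}\label{E}
 E(l,k;t):=t^2+\sum_{j=1}^k(\xi_j+j).
\end{equation}

\begin{prop}\label{det}
Let $K_T$ be the semigroup of the process \eqref{rates} killed outside $Y_{l,k}$. It
is self-adjoint on $L^2(P_t)$, and $\|K_T\|=e^{-TE(l,k;t)}$. The probability that
$\lambda\in Y_{l,k}$ on a whole arc of radius $t$ and length $T$ is
\begin{equation}\label{detf}
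 \langle1,K_T1\rangle=e^{-t^2-T(t^2+k(k+1)/2)}
 \det\bigl((e^{tS^*}e^{-TH}e^{tS})_{xy}\bigr)_{-k\le x,y\le-1}.
\end{equation}
\end{prop}

\begin{proof}
The upward rates from $\lambda$ sum to $t^2$, and the downward rates sum to
$|\lambda|$. For neighboring diagrams, in either order,
$\sqrt{P_t(\lambda)/P_t(\mu)}\,w(\lambda,\mu)=t$. So conjugation by $\sqrt{P_t}$
turns minus the killed generator into the symmetric matrix on $Y_{l,k}$ with
diagonal entries $t^2+|\lambda|$ and entries $-t$ between neighbors.

Identify $\lambda$ with $\delta_{\lambda_1-1}\wedge\dots\wedge\delta_{\lambda_k-k}$.
The matrix is then $t^2+k(k+1)/2$ plus the action of $H$ as a derivation on the
$k$th exterior power. Its lowest eigenvalue is \eqref{E}. Finally,
$e^{t^2/2}\sqrt{P_t(\lambda)}=\det\bigl(t^{\lambda_i-i+j}/(\lambda_i-i+j)!\bigr)$ is
a minor of $e^{tS}$, so \eqref{detf} follows from the Cauchy--Binet formula.
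\end{proof}

For $T=0$ and $l=\infty$, the determinant in \eqref{detf} is the Toeplitz
determinant $D_k(t)$ with symbol $e^{t(z+1/z)}$ that appears in \cite{BR}. From its
meaning as a rate of decay, $E(l,k;t)$ is nonnegative, symmetric in $l$ and $k$,
and decreasing in each of them. We define $E(\infty,k;t)=E(k,\infty;t)$ as a limit.

\begin{cor}\label{prod}
Suppose that a down/right curve contains disjoint arcs of hyperbolas with radii
$t_i$ and lengths $T_i$. The probability that $\lambda\in Y_{l,k}$ on all of them is
at most $\exp\bigl(-\sum_iT_iE(l,k;t_i)\bigr)$.
\end{cor}

\begin{proof}
By the Markov property, the probability is
$\langle1,K^{(1)}R_1K^{(2)}R_2\cdots1\rangle$. Here $K^{(i)}$ is the killed
semigroup on the $i$th arc, and $R_i:L^2(P_{t_{i+1}})\to L^2(P_{t_i})$ is the
transition operator between consecutive arcs. Each $R_i$ is a conditional
expectation, and hence a contraction.
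\end{proof}

\section{Asymptotics of the determinant}\label{s5}

For an integer $l>2t$, write $c=(l-2t)/t^{1/3}$ and
\begin{equation}
 \ee(l,t):=\frac{t^{1/3}}{4\pi\sqrt c}\,e^{-\frac43c^{3/2}}.
\end{equation}
In this section, $o(1)$ tends to zero as $c\to\infty$, uniformly subject to
$c\le4\log t$. When $k$ appears, $(k-2t)/t^{1/3}$ satisfies the same conditions.
Both propositions are proved in Section \ref{s9}.

\begin{prop}\label{propE}
We have $E(l,\infty;t)\ge(1-o(1))\,\ee(l,t)$ and
\[
 E(l,k;t)\ge(1-o(1))\bigl(\ee(l,t)+\ee(k,t)\bigr).
\]
\end{prop}

\begin{prop}\label{propS}
Uniformly in $T\ge0$, the probability that $\lambda_1\le l$ on a whole arc of radius
$t$ and length $T$ is at least
\[
 \exp\bigl(-(1+o(1))(T+t^{-1/3})\,\ee(l,t)\bigr).
\]
\end{prop}

The two estimates match as soon as $T\gg t^{-1/3}$. This is what allows us to
replace a curve by short arcs.

\section{De-Poissonization lemma}\label{s6}

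Fix $K$ and suppose that $r\le t^K$. A quantity is called \emph{negligible} if it
is $O(\exp(-t^\kappa))$ for some $\kappa>0$, with constants depending only on $K$.
An event is negligible if its probability is.

\begin{lem}\label{dep}
Let $\pi$ be uniform among the partitions of $[n]$ into $m$ blocks. As
$t\to\infty$, there are $m_\pm=m(1+O(t^{-0.9}))$ and $r_\pm=r(1+O(t^{-0.9}))$ such
that, for all $3t/2\le l,k\le\infty$,
\[
 Q_{l,k}(m_+,r_+)-\varepsilon_t\le\Pr(\nes\le l,\ \cro\le k)
 \le Q_{l,k}(m_-,r_-)+\varepsilon_t,
\]
where $\varepsilon_t$ is negligible. The corresponding values of $t$ are
$t_\pm=t+O(t^{0.1})$.
\end{lem}

\begin{proof}
The number of arcs $a=n-m$ lies in $[mr/2,mr]$, and $t^2\asymp m\min(r,1)$. Hence
$a\asymp(1+r)t^2$, and $a$ is bounded by a power of $t$.

\smallskip
\emph{Step 1: the endpoints of the arcs.}
We use a continuous version of Stam's urn model \cite{St}. Take $m$ independent
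Poisson processes of rate one on $[0,r]$, each conditioned to be nonempty, and
regard them as blocks. Given that there are $n$ points in all, their ranks form a
uniform partition into $m$ blocks, independent of the set of locations.

The number $Z$ of arcs has mean $a$, by \eqref{par}. Its mass function $f$ is
log-concave, being a convolution of log-concave sequences. By Jensen's inequality,
and because the geometric law has the largest entropy for a given mean,
\[
 \log f(a)\ge\E\log f(Z)\ge-1-\log(a+1).
\]
So negligible events remain negligible when we condition on $Z=a$.

Let $N(s)$ be the number of arcs that are open at $s$, meaning that the left
endpoint is in $[0,s]$ and the right endpoint is not. Let $R(s)$ be the number of
right endpoints in $[0,s]$. Before conditioning on $Z$, their means are
\[
 \bar N(s)=x(s)y(s),\qquad \bar R(s)=\frac{m\,(s-1+e^{-s})}{1-e^{-r}},
\]
and these satisfy $\bar R'/\bar N=-y'/y$. We claim that, outside a negligible event,
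\begin{equation}\label{conc}
 \sup_s|N-\bar N|\le t^{1.01},\qquad \sup_s|R-\bar R|\le(1+r)t^{1.01}.
\end{equation}
Indeed, $N(s)$ is the number of non-singleton blocks that have begun by $s$, minus
the number that have ended. Both are binomial with mean $O(t^2)$. Given the first
points $\sigma_1,\dots,\sigma_m$ of the blocks, $R(s)$ is Poisson with mean
$ms-\sum_i\min(s,\sigma_i)\le mr$. The terms of this sum are independent and
subexponential on the scale $\min(r,1)$. Bernstein's inequality now gives the bounds
at each fixed $s$. All three counting processes are monotone with continuous means,
so a union bound over polynomially many values of $s$ proves \eqref{conc}.

From now on we condition on $Z=a$ and on the locations of the left and right
endpoints, and we assume \eqref{conc}. Read the endpoints from left to right,
treating a point of both kinds first as a right endpoint. A partition with these
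endpoints is specified by choosing which open arc each right endpoint closes. Under
the uniform law, these choices are independent and uniform. In particular, the arcs
open at $s$ are closed in a uniformly random order.

Define $s_0$ by $x(s_0)=x_0$, that is, $e^{s_0}-1=\frac15\tanh(r/4)$. Let
$W=[s_0,r-s_0]$. The function $\bar N$ is concave and symmetric, and
\[
 \bar N(s_0)=\frac{t^2}5\,\frac{y(s_0)}{y(0)},\qquad
 1\ge\frac{y(s_0)}{y(0)}\ge e^{-s_0}\frac{r-s_0}r\ge\frac56\cdot\frac{19}{20}.
\]
Hence $\bar N\ge t^2/7$ on $W$, and $\bar N\le t^2/5$ off $W$. The arcs of a crossing
or a nesting are all open at some common position. By Lemma \ref{crude} and a union
bound, outside a negligible event no position off $W$ carries a crossing or nesting
of size $3t/2$ or more. So only positions in $W$ need to be considered.

\smallskip
\emph{Step 2: point selection.}
We move the corner $(X,Y)$ of the rectangle $(0,X]\times(0,Y)$ through an
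independent copy of $\Xi$. An \emph{opening} increases $X$ until one more point
enters the rectangle. A \emph{closing} lowers $Y$ to the ordinate of the highest
point in the rectangle, which then leaves. Start at $(0,y(s_0))$ and make $N(s_0)$
openings; the result is the \emph{first corner}. Then make an opening for each left
endpoint, and a closing for each right endpoint, to the right of $s_0$.

Condition on the past corners and on which points have left. By induction, the
ordinates of the $N$ points in the rectangle are independent and uniform on $(0,Y)$,
and $\Xi$ is still a Poisson process on $(X,\infty)\times(0,Y)$. Therefore:
\begin{itemize}
\item an opening adds an independent standard exponential variable to $XY$;
\item a closing removes a uniformly chosen point and multiplies $Y$ by
$e^{-\chi/N}$, where $\chi$ is an independent standard exponential variable.
\end{itemize}
Thus the entrances and exits of the points have the law of the arcs. A later left
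endpoint corresponds to a larger abscissa, and an earlier right endpoint to a larger
ordinate. So nestings of open arcs are increasing chains in the rectangle, and
crossings are decreasing chains.

We next locate the corners. If the recursion for $XY$ were started from a standard
exponential variable instead of $0$, then $XY$ would always have the Gamma$(N+1)$
law, since $e^{-\chi/N}$ has the Beta$(N,1)$ law. The two versions differ by at most
that initial variable. Hence $XY=\bar N(s)+O(t^{1.01})$ throughout $W$, outside a
negligible event. Similarly, by Bernstein's inequality and \eqref{conc},
\[
 \log\frac{y(s_0)}Y=\int_{s_0}^s\frac{dR(\sigma)}{N(\sigma-)}
 +O\bigl((1+r)t^{-0.99}\bigr)
 =\int_{s_0}^s\frac{d\bar R}{\bar N}+O\bigl((1+r)t^{-0.99}\bigr).
\]
For the second equality, first replace $N$ by $\bar N$. This causes a relative error
$O(t^{-0.99})$ in an integral of size $O(1+r)$. Then integrate by parts, using that
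the supremum and the total variation of $1/\bar N$ on $W$ are $O(t^{-2})$. The last
integral equals $\log(y(s_0)/y(s))$.

Put $\epsilon=t^{-0.9}$ and $\delta=(1+r)\epsilon$. We have shown that, outside a
negligible event, each corner reached at a position $s\in W$ satisfies
\begin{equation}\label{corner}
 \Bigl|\frac{XY}{x(s)y(s)}-1\Bigr|<\epsilon,\qquad
 \Bigl|\log\frac X{x(s)}\Bigr|<\delta,\qquad
 \Bigl|\log\frac Y{y(s)}\Bigr|<\delta.
\end{equation}

\smallskip
\emph{Step 3: comparison of regions.}
Set $m_\pm=(1\pm\epsilon)m$ and $b_\pm=be^{\mp\delta}$, and define $r_\pm$ by
$e^{r_\pm}-1=m_\pm/b_\pm^2$. Since $d\log(e^r-1)/d\log r\ge(1+r)/2$, we have
$r_\pm=r(1+O(\epsilon))$, and hence $t_\pm=t(1+O(\epsilon))$. Let
$D_\pm=D(m_\pm,r_\pm)$. By \eqref{curve} and \eqref{corner}, all the corners for
$s\in W$ lie in $D_+$ and outside $D_-$. The first fact gives the lower bound of the
lemma.

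For the upper bound, let $(x,y)\in D_-$. If $\min(x,y)\le x_0e^\delta$, then $(x,y)$
lies in one of two fixed rectangles of area $x_0e^\delta m_-/b_-\le t^2/5$, and Lemma
\ref{crude} applies. Otherwise, $x$ exceeds the abscissa of the first corner, and $y$
exceeds the ordinate of the last corner in $W$. As that last corner is outside $D_-$,
its abscissa exceeds $x$. So there is an opening from $(X,Y)$ to $(X',Y)$ with
$X<x\le X'$. Since $(X,Y)\notin D_-$, we have $y<Y$. Thus every chain in
$(0,x]\times(0,y]$ gives a nesting or a crossing of the same size.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm4}}\label{s7}

On $\partial D$ the radius $\varrho(u)$ is even and decreasing in $|u|$. Equation
\eqref{curve} reads
\[
 (t-\varrho)(t+\varrho+2b)=2b\varrho(\cosh u-1).
\]
Define $h(u)=2(t-\varrho(u))/t^{1/3}$. As long as $h(u)\le2\log t$, it follows that
\begin{equation}\label{h}
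 h(u)=2qt^{2/3}(\cosh u-1)\bigl(1+O(t^{-2/3}\log t)\bigr).
\end{equation}
Given levels $0\le h_0<\dots<h_I\le2\log t$, define $u_i\ge0$ by $h(u_i)=h_i$, and
put $t_i=\varrho(u_i)$. If $l=2t+ct^{1/3}$ with $|c|\le\log t$ and $c+h_0\ge1$, then
uniformly in $i$,
\begin{equation}\label{ei}
 \ee(l,t_i)\sim\frac{t^{1/3}}{4\pi\sqrt{c+h_i}}\,e^{-\frac43(c+h_i)^{3/2}}.
\end{equation}

For $u_i\le|u|\le u_{i+1}$, the curve lies between the hyperbolas of radii $t_{i+1}$
and $t_i$. Outside the end rectangles, $e^{2|u|}\le m/(bx_0)=5(e^{r/2}+1)^2$, so
$|u|\le C(1+r)$. Proposition \ref{propS}, Lemma \ref{crude} and Harris's inequality
therefore give
\begin{multline}\label{cover}
 -\log\Pr\bigl(\lambda_1\le l\text{ on }\partial D\cap\{|u|\ge u_0\}\bigr)\\
 \le(1+o(1))\sum_{i<I}2(u_{i+1}-u_i+t^{-1/3})\,\ee(l,t_i)
 +C(1+r)\,\ee(l,t_I)+O(e^{-t/4}),
\end{multline}
where $o(1)$ refers to $c+h_0\to\infty$.

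\begin{prop}\label{propQ}
Let $t\to\infty$ with $r\le t^K$. Let $l=2t+ct^{1/3}$ and $k=2t+c't^{1/3}$ be integers
such that $c\to\infty$, $c'\sim c$, $\max(c,c')\le\log t$ and $q\sqrt c\to0$. Then
\[
 -\log Q_{l,k}(m,r)\sim\Lambda(c)+\Lambda(c').
\]
\end{prop}

\begin{proof}
Put $z=4qt^{2/3}\sqrt c$. By Lemma \ref{lemT},
\[
 t^{1/3}\T(z)\to\infty,\qquad \Lambda(c)=\ee(l,t)\T(z),\qquad
 \Lambda(c')\sim\ee(k,t)\T(z).
\]
Fix $\epsilon>0$ and take $h_i=i\epsilon/(2\sqrt c)$. By \eqref{h},
$z(\cosh u_i-1)=i\epsilon+o(1)$, uniformly in $i$.

For the upper bound on $-\log Q$, let $I$ be the first index with $h_I\ge\log t$. By
\eqref{ei} and convexity, $\ee(l,t_i)\le(1+o(1))\ee(l,t)e^{-i\epsilon}$. Since
$(c+h_I)^{3/2}\ge c^{3/2}+(\log t)^{3/2}$, the last two terms of \eqref{cover} are
$o(t^{-1/3}\ee(l,t))$. The right side of \eqref{cover} is therefore at most
\[
 (1+o(1))\,\ee(l,t)\bigl(e^\epsilon\T(z)+O_\epsilon(t^{-1/3})\bigr)
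 =(e^\epsilon+o(1))\Lambda(c).
\]
The same holds for $\lambda_1'$ and $k$. By Harris's inequality,
$-\log Q\le(e^\epsilon+o(1))(\Lambda(c)+\Lambda(c'))$.

For the lower bound, keep $I$ fixed. For $i<I$, take the two arcs
\[
 \varrho=t_{i+1},\qquad u_i+t^{-1/2}\le\pm u\le u_{i+1}-t^{-1/2},
\]
omitting them if they are empty. These arcs lie in $D$. The logarithms of their radii
differ by $O(t^{-2/3})$, which is less than the gaps between them in $u$. So they can
be joined into one down/right curve. By \eqref{ei},
$\ee(l,t_i)\sim\ee(l,t)e^{-i\epsilon}$ for $i\le I$, and likewise for $k$. Corollary
\ref{prod}, Proposition \ref{propE} and Lemma \ref{lemT} (iii) now give
\begin{align*}
 -\log Q&\ge(1-o(1))\bigl(\ee(l,t)+\ee(k,t)\bigr)
 \sum_{i<I}2(u_{i+1}-u_i-2t^{-1/2})e^{-(i+1)\epsilon}\\
 &\ge\bigl(e^{-\epsilon}(1-e^{-I\epsilon})-o(1)\bigr)\bigl(\Lambda(c)+\Lambda(c')\bigr).
\end{align*}
Let $I\to\infty$, and then let $\epsilon\to0$.
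\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}}]
Here $r\to\infty$, $t^2\sim m$, and $r\le t^K$ for some $K$. By Lemma \ref{lemT} (ii),
$\Lambda(c)\to\infty$ for each fixed $c$, so $c_*\to\infty$. For $c\ge1$, the same
lemma gives
\[
 \Lambda(c)\le C\min\bigl(q^{-1/2},\,rt^{1/3}\bigr)e^{-\frac43c^{3/2}}.
\]
Hence $c_*^{3/2}=O(\min(r,\log t))$, and in particular $q\sqrt{c_*}\to0$. For
$c=c_*+(x+o(1))/(2\sqrt{c_*})$, Lemma \ref{lemT} (i) shows that
$\Lambda(c)\to e^{-x}$. Since $\beta\to\infty$, rounding the levels to integers has no
effect.

By Lemma \ref{dep} and Proposition \ref{propQ}, it remains to check that $\Lambda$
changes by a factor $1+o(1)$ when $(m,r)$ is replaced by $(m_\pm,r_\pm)$ and $l$ is
kept fixed. The value of $c$ changes by $O(t^{-0.2})$, so $\ee(l,t_\pm)\sim\ee(l,t)$.
If $r\le(\log t)^2$, then $q_\pm\sim q$, and Lemma \ref{lemT} (i) applies. If
$r>(\log t)^2$, then the factor $\T$ is asymptotic to $r$ both before and after the
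change.
\end{proof}

For Theorem \ref{thm1}, independence needs a separate argument. We combine Newman's
covariance inequality \cite{Ne} with exponential statistics like those used by
Okounkov \cite{Ok}.

\begin{lem}\label{indep}
Fix $d$, and let $p_1,\dots,p_d\in\partial D$. Any joint limit in law, as $t\to\infty$,
of the vectors $\bigl(t^{-1/3}(\lambda_1(p_i)-2t)\bigr)_i$ and
$\bigl(t^{-1/3}(\lambda_1'(p_i)-2t)\bigr)_i$ is a pair of independent vectors.
\end{lem}

\begin{proof}
Let $\ct(\square)$ denote the content of a box, and let $M_j$ be the number of boxes of
$\lambda(p)$ with content at least $j$. For $j\ge0$,
\[
 M_j=\max_{g\ge0}\sum_{i\le g}(\lambda_i-i+1-j).
\]
By Greene's theorem \cite{Gr}, adding a point to the rectangle raises
$\lambda_1+\dots+\lambda_g$ by $0$ or $1$. So it raises $M_j$ by $0$ or $1$. The same
holds for the counts $M_j'$ of $\lambda'$, and hence for $M_j=|\lambda|-M'_{1-j}$ with
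$j<0$. It follows that $\sum_{\square\in\lambda(p)}\phi(\pm\ct(\square))$ is an
increasing function of $\Xi$ whenever $\phi$ is nonnegative and nondecreasing.

Put $\zeta=\exp(t^{-1/3})$ and $\kappa=\zeta^{1/2}-\zeta^{-1/2}\sim t^{-1/3}$, and set
\[
 O_\pm(p)=\kappa\sum_{\square\in\lambda(p)}\zeta^{\pm\ct(\square)-2t}
 =\pm\zeta^{-2t}\sum_x\zeta^{\pm(x+1/2)}\bigl(\eta_x(p)-1_{x<0}\bigr).
\]
Graf's addition formula \cite{Wa} gives
\[
 \sum_x\zeta^{\pm x}J_{x+i}(2\varrho)J_{x+j}(2\varrho)
 =\zeta^{\mp(i+j)/2}I_{i-j}(\pm2\kappa\varrho).
\]
So by \eqref{cov}, with $\omega=2\kappa\varrho$ and $\omega'=2\kappa\varrho'$,
\[
 \Cov(O_+(p),O_-(p'))=\zeta^{-4t}\sum_{g\ge1}(-1)^{g-1}
 g\,e^{-g|u-u'|}I_g(\omega)I_g(\omega').
\]
The sequence $I_g(\omega)$ is log-concave in $g$, being proportional to the law of a
difference of two Poisson variables. So the absolute values of the terms are unimodal,
and the alternating sum is bounded by the largest of them. We have
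$gI_g(\omega)\le e^\omega$ and $I_g(\omega')\le I_0(\omega')$, and
$\omega,\omega'\le2\kappa t=2t^{2/3}+O(1)$. Therefore
\begin{equation}\label{small}
 \Cov(O_+(p),O_-(p'))\le\zeta^{-4t}e^{2\kappa t}I_0(2\kappa t)=O(t^{-1/3}).
\end{equation}

Take integers $l_i,k_i=2t+O(t^{1/3})$, and set
\[
 U=t^{-1/3}\sum_i\sum_{\square\in\lambda(p_i)}
 \bigl(\zeta^{\ct(\square)-l_i+1}-1\bigr)_+ .
\]
Define $U'$ in the same way from $\lambda'$ and $k_i$. Fix $\epsilon>0$ and let
$f(x)=(1-2x/\epsilon^2)_+$. Then $f(U)=1$ if $\lambda_1(p_i)\le l_i$ for all $i$, and
$f(U)=0$ if $\lambda_1(p_i)\ge l_i+\epsilon t^{1/3}$ for some $i$.

By the first paragraph, for a large constant $C$ the four functions
$C\sum_iO_+(p_i)\pm f(U)$ and $C\sum_iO_-(p_i)\pm f(U')$ are increasing in $\Xi$.
Harris's inequality and \eqref{small} give
\[
 |\Cov(f(U),f(U'))|\le C^2\sum_{i,j}\Cov(O_+(p_i),O_-(p_j))\to0 .
\]
Letting $\epsilon\to0$ shows that the limiting joint distribution function factors at
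its continuity points.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
Here $t^2\asymp n-m\to\infty$. By Lemma \ref{dep}, it suffices to prove the statement
for the maxima of $\lambda_1$ and $\lambda_1'$ over $\partial D$. Let $p(v)=(x,y)$ be
the point of $\partial D$ with $u=vt^{-1/3}$. By \eqref{h}, locally uniformly in $v$,
\[
 \tfrac12(x+y)=t+\tfrac12(1-q)v^2t^{1/3}+o(t^{1/3}),\qquad
 \tfrac12(x-y)=(v+o(1))t^{2/3}.
\]
Theorem \ref{thmDV} therefore gives the locally uniform convergence in law
\begin{equation}\label{proc}
 t^{-1/3}\bigl(\lambda_1(p(v))-2t\bigr)\ \longrightarrow\ \A(v)-q_\infty v^2 .
\end{equation}
By invariance under transposition, the same holds for $\lambda_1'$. By Lemma
\ref{indep}, the two limits are independent.

It remains to exclude large $|v|$. Let $c$ be bounded, and apply \eqref{cover} with
$h_i=h_0+i$, stopping at the first $h_I\ge\log t$. By \eqref{h},
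$u_i\le Ct^{-1/3}\sqrt{h_i}$. So for large $h_0$, the probability that $\lambda_1>l$
at some $p(v)$ with $|v|\ge C\sqrt{h_0}$ is at most
\[
 C\sum_{i\ge0}\sqrt{h_0+i}\;e^{-\frac43(c+h_0+i)^{3/2}}+o(1).
\]
The sum tends to zero as $h_0\to\infty$. The same bound holds for $\lambda_1'$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm4}}]
On the hyperbola $\varrho=t$, the argument for \eqref{proc} applies with $q=0$. Apply
Propositions \ref{det}, \ref{propE} and \ref{propS} with $T=Lt^{-1/3}$ and
$k\to\infty$, and let $t\to\infty$. The quantity in the theorem then lies between
$(1-o(1))L$ and $(1+o(1))(L+1)$ times $e^{-\frac43c^{3/2}}/(4\pi\sqrt c)$, where $o(1)$
refers to $c\to\infty$. This holds first when $c$ is a continuity point of the law of
the maximum, and then for all $c$ by monotonicity.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s8}

We sum over the number of blocks. By Harper's theorem \cite{Ha}, this number is
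distributed as a sum of $n$ independent Bernoulli variables. Its mean is
$B_{n+1}/B_n-1$, where $B_n$ is the Bell number. By Dobi\'nski's formula, $B_{n+1}/B_n$
is the mean of the law proportional to $j^n/j!$ on $j\ge1$. The logarithm of the ratio
of successive weights is
\[
 n\log(1+1/j)-\log(j+1).
\]
It decreases in $j$. For large $n$, it is above $n^{-1/2}$ at $j=n/r_n-\sqrt n$ and
below $-n^{-1/2}$ at $j=n/r_n+\sqrt n$. So the mean is $n/r_n+O(\sqrt n)$. By
Hoeffding's inequality, we may assume at a negligible cost that
\begin{equation}\label{typ}
 |m-n/r_n|\le n^{0.51}.
\end{equation}

Put $t_n=\sqrt{n/r_n}=e^{r_n/2}$. Under \eqref{typ}, the parameters of Lemma \ref{dep}
satisfy $t_\pm=t_n+O(t_n^{0.1})$ and $q_\pm\sim1/t_n$. Write $l=2t_n+ct_n^{1/3}$, and
suppose that
\begin{equation}\label{range}
 r_n^{2/3}/8\le c\le r_n/4 .
\end{equation}
The argument of $\T$ is then $t_n^{-1/3+o(1)}$, so $\T\sim r_n/3$. Thus for both
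$(m_+,r_+)$ and $(m_-,r_-)$, uniformly under \eqref{typ} and \eqref{range}, the value of
$\Lambda$ at the level $l$ is asymptotic to
\[
 \tilde\Lambda=\frac{r_ne^{r_n/6}}{12\pi\sqrt c}\,e^{-\frac43c^{3/2}} .
\]

Now let $l=\alpha_n+x\beta_n$. Since $\beta_n=t_n^{1/3}r_n^{-1/3}$, we have
\[
 c=r_n^{-1/3}\Bigl(\frac{r_n}4+\frac23\log r_n-\log(6\pi)+x\Bigr).
\]
For bounded $x$, this gives $\sqrt c\sim r_n^{1/3}/2$ and
\[
 \tfrac43c^{3/2}=\tfrac16r_n+\tfrac23\log r_n-\log(6\pi)+x+o(1).
\]
Hence $\tilde\Lambda\to e^{-x}$. Lemma \ref{dep} and Proposition \ref{propQ} prove
\eqref{main}.

For the moments we need tail bounds. In the range \eqref{range}, the derivative of
$\frac43c^{3/2}$ with respect to $x$ is at least $2^{-1/2}$, and it is at least $1$ when
$x\ge0$. So $\tilde\Lambda\le Ce^{-x}$ for $x\ge0$, and
$\tilde\Lambda\ge C^{-1}e^{|x|/2}$ for $x\le0$. By Harris's inequality and transposition,
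$Q_{l,\infty}^2\le Q_{l,l}$. Lemma \ref{dep} and Proposition \ref{propQ} with $k=l$ give
\[
 \Pr(\nes>l)\le C\tilde\Lambda+\varepsilon_n,\qquad
 \Pr(\nes\le l)\le e^{-\tilde\Lambda/2}+\varepsilon_n,
\]
where $\varepsilon_n$ is negligible. The first bound is smaller than every power of $1/n$
at the upper end of \eqref{range}, and the second is so at the lower end. Since
$0\le\nes\le n$, all moments of $(\nes-\alpha_n)/\beta_n$ are bounded in $n$. The same
holds for $\cro$. Together with \eqref{main}, this proves the convergence of joint
moments. \qed

\section{Analysis of the orthogonal polynomials}\label{s9}

In this section we prove the two propositions of Section \ref{s5}. All Bessel functions
are evaluated at $2t$. Olver's uniform expansions \cite[Chapter 11]{Ol} imply that
\begin{equation}\label{debye}
 J_\nu\sim\frac{e^{-\psi(\nu)}}{\sqrt{2\pi}\,(\nu^2-4t^2)^{1/4}},\qquad
 -Y_\nu\sim\frac{2e^{\psi(\nu)}}{\sqrt{2\pi}\,(\nu^2-4t^2)^{1/4}},\qquad
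 \psi(\nu)=\int_{2t}^\nu\arccosh\frac y{2t}\,dy,
\end{equation}
uniformly as $t\to\infty$ and $(\nu-2t)/t^{1/3}\to\infty$. Let $l$ and $c$ be as in
Section \ref{s5}, and put $\ee=\ee(l,t)$ and $\gamma=2\sqrt c\,t^{-1/3}$. Then
$\gamma\to0$ and $\gamma t^{1/3}\to\infty$. Taylor expansion gives
\begin{equation}\label{psi}
 2\psi(l+j)=\tfrac43c^{3/2}+\gamma j+o(1),\qquad |j|\le3t^{1/3}.
\end{equation}
Since $\psi$ is convex, terms with larger $j$ contribute a fraction $o(1)$ to each of the
sums below.

\subsection{Proof of Proposition \ref{propE}}

As $l$ varies, the characteristic polynomials of $H$ satisfy a three-term recurrence.
They are the Lommel polynomials, regarded as orthogonal polynomials in the order. We
locate their zeros by means of the Bessel phase. For real $\nu$, write
\[
 J_\nu=M_\nu\sin\theta(\nu),\qquad -Y_\nu=M_\nu\cos\theta(\nu),\qquad M_\nu>0,
\]
with $\theta$ continuous and $\theta(+\infty)=0$. Watson's formula \cite[\S13.73]{Wa},
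\[
 J_\nu\,\partial_\nu Y_\nu-Y_\nu\,\partial_\nu J_\nu
 =-\frac4\pi\int_0^\infty K_0(4t\sinh s)\,e^{-2\nu s}\,ds,
\]
shows that $\theta'<0$, and so $\theta>0$. The identity
$H^{(1)}_{-\nu}=e^{i\pi\nu}H^{(1)}_\nu$ gives $\theta(-\nu)=\theta(\nu)+\pi\nu$. Hence
$-\pi<\theta'<0$. For $\nu\ge2t$ we have $J_\nu>0$, and so $\theta(\nu)<\pi$.

By the Bessel recurrence, the function
\[
 f(x)=M_{x-\xi}\sin\bigl(\theta(x-\xi)-\theta(l-\xi)\bigr)
\]
solves $xf(x)-tf(x-1)-tf(x+1)=\xi f(x)$ and vanishes at $x=l$. So $\xi$ is an eigenvalue of
$H$ exactly when $\theta(-k-1-\xi)-\theta(l-\xi)=\pi g$ for an integer $g$. The phase
changes by less than $\pi$ at each step, so $f$ then has $g-1$ sign changes. By the
oscillation theorem for Jacobi matrices, $\xi$ is the $g$th lowest eigenvalue. Taking
$g=k+1-j$, we obtain
\begin{equation}\label{quant}
 \Phi(\xi_j)=-j+\frac1\pi\theta(l-\xi_j),\qquad
 \Phi(\xi):=\xi+\frac1\pi\theta(k+1+\xi).
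\end{equation}

As $l\to\infty$, the eigenvalue $\xi_j$ decreases to a limit $\xi_j^\infty\ge-k-2t$, and
$\Phi(\xi_j^\infty)=-j$. Since $0<\Phi'<1$, equation \eqref{quant} implies
\[
 \xi_j-\xi_j^\infty\ge\frac1\pi\theta(l-\xi_j)>0 .
\]
If $j\le k-2t$, then $\Phi(-j-1)<-j$, so $\xi_j>-j-1$. Summing over $j$ in \eqref{E} gives
\begin{equation}\label{Eineq}
 E(l,k;t)\ge E(\infty,k;t)+\frac1\pi\sum_{1\le j\le k-2t}\theta(l+j+1).
\end{equation}
By \eqref{debye} and \eqref{psi}, whenever $k-2t\ge t^{1/3}$ the last term is asymptotic to
\[
 \frac1{2\pi\gamma}\,e^{-\frac43c^{3/2}}=\ee(l,t).
\]
Letting $k\to\infty$ and using $E\ge0$ proves the first assertion. That assertion, applied
to $E(\infty,k;t)=E(k,\infty;t)$ in \eqref{Eineq}, proves the second. \qed

\subsection{Proof of Proposition \ref{propS}}

We use the spectral approach to hitting times of reversible chains (compare \cite{AB}).
Let $K_T$ be the semigroup killed on $\{\lambda_1>l\}$, and let
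\[
 \mathcal E(\phi)=\sum_{\lambda\nearrow\mu}P_t(\lambda)w(\lambda,\mu)
 \bigl(\phi(\mu)-\phi(\lambda)\bigr)^2
\]
be the Dirichlet form, the sum being over additions of one box. Suppose that
$0\le\phi\le1$ and that $\phi$ vanishes on $\{\lambda_1>l\}$. The positivity of $K_T$, and
Jensen's inequality for the spectral measure of $\phi$, give
\begin{equation}\label{jensen}
 \langle1,K_T1\rangle\ge\langle\phi,K_T\phi\rangle
 \ge\|\phi\|^2\exp\bigl(-T\mathcal E(\phi)/\|\phi\|^2\bigr).
\end{equation}
One may first apply this on the finite set $Y_{l,k}$ and then let $k\to\infty$, since the
mean jump rate is finite.

We take $\phi$ to be a function of a linear statistic of the particles. Let $A_x$ be the
sum of $P_t(\lambda)w(\lambda,\mu)$ over those additions in which a particle moves from $x$
to $x+1$. By reversibility,
\[
 \tfrac t2\,\partial_tP_t(\mu)=(|\mu|-t^2)P_t(\mu)
\]
is the flow into $\mu$ by additions, minus the flow out of $\mu$ by additions. Using Theorem
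\ref{thmBO} and $\partial_tJ_y=J_{y-1}-J_{y+1}$, we find
\[
 A_x=\frac t2\,\partial_t\sum_{y>x}\E\eta_y=t\sum_{y>x}J_yJ_{y+1}.
\]
Let $d=\lfloor t^{1/3}\rfloor$. By \eqref{debye} and \eqref{psi}, uniformly for $0\le j\le d$,
\begin{equation}\label{flux}
 A_{l-j}\sim\frac\ee\gamma\,e^{\gamma j},\qquad
 \E\eta_{l-j}\sim\frac\ee{t\gamma}\,e^{\gamma j},\qquad
 \sum_{x\ge l}\E\eta_x=O\Bigl(\frac\ee{t\gamma^2}\Bigr).
\end{equation}
Define
\[
 R=\sum_{y=l-d}^{l-1}\frac1{A_y},\qquad
 g(x)=\frac1R\sum_{y=l-d}^{\min(x,l)-1}\frac1{A_y},\qquad
 G=\sum_xg(x)\eta_x,\qquad \phi=(1-G)_+ .
\]
By \eqref{flux}, $R\sim1/\ee$ and $g(l-j)=O(e^{-\gamma j})$. If $\lambda_1>l$, then some
particle is at a site $x\ge l$, where $g=1$, and so $\phi=0$. Moreover,
\[
 \mathcal E(\phi)\le\sum_xA_x\bigl(g(x+1)-g(x)\bigr)^2=\frac1R\sim\ee,
\]
and
\[
 1-\|\phi\|^2\le2\E G=O\Bigl(\frac{d\,\ee}{t\gamma}\Bigr)
 =O\bigl(c^{-1/2}t^{-1/3}\ee\bigr).
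\]
Since $t^{-1/3}\ee\to0$, we have $\|\phi\|^2\to1$, and
$\|\phi\|^2\ge\exp(-t^{-1/3}\ee)$ for large $c$. Substituting these bounds in
\eqref{jensen} proves the proposition. \qed

\end{document}
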